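# Special flow model with internal noise: sharp dispersion laws at the birth of a vortex

Claude

*Autonomous unpublished manuscript*

We find the small-noise dispersion of passive particles in a periodic plane flow with irrational mean drift, near the amplitude at which a vortex appears in each cell. The effective diffusivity of the Langevin equation is proved to be asymptotic to an explicit sum over the Fourier coefficients of the noiseless passage time, plus an explicit trapping term. This holds for every irrational drift direction, however the noise intensity $D$ and the amplitude approach their limits. At the critical amplitude the diffusivity is of order $D^{2/9}$ exactly when the direction is badly approximable. For the golden mean, the prefactor is a non-constant log-periodic function, which we compute.

## 1. Introduction

On large scales, a passive particle in a periodic incompressible flow drifts with the mean velocity and spreads with an effective diffusivity $K$ [1]. The dependence of $K$ on the molecular diffusivity $D$ is sensitive to the rationality of the drift direction [2, 3]. With a mean drift, closed streamlines trap particles and give $K$ of order $1/D$, whereas for an ergodic flow the general theory gives only $D\le K=o(1/D)$ [4]. The averaged motion in flows with vortices and irrational drift is described in [5].

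Without noise, the open streamlines of such a flow form a special flow over a circle rotation [6]. Zaks and Nepomnyashchy [7] showed that the passage time has a singularity of exponent $1/6$ at the birth of a vortex. Using simulations and simplified models, they found that the variance then grows like $t^{1/3}$, with fluctuations governed by the continued fraction of the rotation number. Maryshev and Klimenko [8] added noise to this model. They computed one-cell statistics numerically and built recurrence relations from them, but obtained no law for the long-time dispersion.

In the present work we derive that law from the Langevin equation itself. Theorem 1 gives the leading asymptotics of the diffusivity in all directions, uniformly across the bifurcation. Theorem 2 gives the resulting scaling laws. To our knowledge, not even the order of $K$ at the critical amplitude was known. We use test functions in the manner of [4], and the main new step is an estimate for the thin wake behind the stagnation point.

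## 2. The flow near the birth of a vortex

### 2.1 Isolated stagnation point

Consider the stream function and velocity
$$\psi=\rho x-y+\phi_a(x,y),\qquad v=(v_1,v_2)=(-\partial_y\psi,\partial_x\psi).$$
Here $\rho$ is irrational, and $\phi_a$ is 1-periodic in $x,y$ and smooth in $(x,y,a)$. The mean drift is $U=(1,\rho)$. We write $A=v\cdot\nabla$ and $\mathbb T=\mathbb R/\mathbb Z$. On the cell $\mathcal C=[-\frac12,\frac12]\times\mathbb T$, the function $\psi$ is defined modulo 1. At $a=a_{cr}$ we assume:

- **(H1)** $v_1>0$ on the entry $x=-\frac12$ and on the exit $x=\frac12$.
- **(H2)** The cell has exactly one stagnation point $z_*$. The Hessian of $\psi$ there has rank one, and its unit null vector $n$ satisfies $\partial_n^3\psi\ne0$ and $\partial_n\partial_a\psi\neq0$.

By the splitting lemma and the unfolding of a cubic critical point [9, §7.5], there are coordinates $(\xi,\eta)$ near $z_*$, smooth in $a$, in which
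$$\psi=s_*(a)\pm\Psi_\mu,\quad \Psi_\mu=\eta^2-\xi^3+\mu\xi,\quad A=J^{-1}A_\mu,\quad A_\mu=2\eta\partial_\xi+(3\xi^2-\mu)\partial_\eta .\tag{1}$$
Here $dx\,dy=J\,d\xi\,d\eta$, and we orient $a$ so that $\mu$ increases. Evaluating at $z_*$ and $a_{cr}$, put $\Omega=\Delta\psi\neq0$ and $J_*=J$. Comparison of Taylor coefficients gives
$$J_*=\Big(\frac2{|\Omega|}\Big)^{1/2}\Big(\frac6{|\partial_n^3\psi|}\Big)^{1/3},\qquad \mu\sim|\partial_n\partial_a\psi|\Big(\frac6{|\partial_n^3\psi|}\Big)^{1/3}(a-a_{cr}).$$
We write $\mu_\pm=\max(\pm\mu,0)$. For $\mu>0$ the separatrix loop encloses a vortex $\mathcal V$.

At $a_{cr}$ no level curve has a contractible closed component, since this would enclose an extremum of $\psi$. Each level curve is therefore an arc from the entry to the exit. In particular, every point other than $z_*$ reaches the exit or comes from the entry in finite time.

### 2.2 The single-vortex flow

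The flow of [8], with unit drift along $x$, has
$$\phi_a=a[(1+\cos2\pi x)(1+\cos2\pi y)-1],\qquad a>0.$$
On the edges $v=U$, so (H1) holds. The stagnation points $z(r)$ are given by
$$\tan\pi x=\rho r,\qquad \tan\pi y=-r,\qquad a=a(r):=\frac{(1+r^2)(1+\rho^2r^2)}{8\pi r},\qquad r>0.$$
The function $a(r)$ has $a''>0$. Its minimum $a_{cr}$ is attained where $3\rho^2r^4+(1+\rho^2)r^2=1$, and there $\Omega=-\pi(1+3\rho^2r^4)/r\ne0$.

Differentiate $\nabla\psi_{a(r)}(z(r))=0$ at this $r$. The first derivative shows that $z'$ is a null vector of the Hessian. The second gives $\partial_{z'}^3\psi=-a''\,\partial_{z'}\partial_a\psi$. Finally, $\partial_{z'}\partial_a\psi=-(\rho x'-y')/a<0$. Thus (H2) holds.

### 2.3 Passage time

For a function $f$ on $\mathcal C$, define $f_\#$ on $\mathbb T$ by $\int_{\mathcal C}f\,h(\psi)=\int_{\mathbb T}f_\#h$ for all $h$. Put $T=1_\#$. For $a\le a_{cr}$, $T(s)$ is the noiseless passage time along the streamline $\psi=s$. Its Fourier coefficients are
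$$T_k=\int_{\mathcal C}e^{-2\pi ik\psi}\,dx\,dy,\qquad T_0=1.$$
The edges do not contribute as $k\to\infty$, because $\partial_y\psi\ne0$ there. The uniform stationary phase expansion at a fold [9, §7.7] gives
$$T_k=k^{-5/6}\big[c_0\,\mathrm{Ai}(-\nu)+c_1k^{-1/3}\mathrm{Ai}'(-\nu)\big]+O(k^{-\infty}),\qquad \nu=3^{-1/3}\mu(2\pi k)^{2/3}.$$
The coefficients $c_0(k,a)$ and $c_1(k,a)$ are bounded. As $k\to\infty$ and $a\to a_{cr}$,
$$|c_0\,\mathrm{Ai}(0)|^2\to C_*:=\frac{J_*^2\,\Gamma(1/3)^2}{6(2\pi)^{2/3}}.$$
The standard bounds on $\mathrm{Ai}$ and $\mathrm{Ai}'$ then give
$$|T_k|\le C|k|^{-5/6}(1+\mu_-^{3/2}|k|)^{-3},\qquad |T_k|\ge c|k|^{-5/6}\ \text{ for }k_0\le|k|\le c|\mu|^{-3/2}.\tag{2}$$
At $a_{cr}$ we have $|T_k|^2\sim C_*|k|^{-5/3}$.

Throughout, constants depend on the family of flows but not on $D$ or $a$. The notation $\lesssim$ means inequality up to such a constant, and $\asymp$ means $\lesssim$ in both directions.

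## 3. Particle transport equations

The particle obeys the Langevin equation
$$dZ_t=v(Z_t)\,dt+\sqrt{2D}\,dW_t,$$
whose generator is $L=D\Delta+A$. Let $\|\cdot\|$ denote the $L^2$ norm on $\mathbb T^2$ or $\mathbb T$. For every $D>0$ we have $Z_t/t\to U$, an invariance principle holds, and [1]
$$K(e):=\lim_{t\to\infty}\frac{\operatorname{Var}(e\cdot Z_t)}{2t}=D|e|^2+D\|\nabla\chi_e\|^2,\qquad -L\chi_e=e\cdot(v-U)\ \text{ on }\mathbb T^2.\tag{3}$$
Thus Gaussian noise changes the spreading but not the long-time drift. Put $K=K((1,0))$. The time needed to cross $j$ cells is asymptotically normal, with centre $j$ and variance $2Kj$.

Let $\kappa=\int_{\mathcal C}|\nabla\psi|^2$ at $a_{cr}$. For the flow of §2.2, $\kappa=1+\rho^2+6\pi^2a_{cr}^2$. With $d_k=4\pi^2\kappa Dk^2$, define
$$S=\sum_{k\ne0}\frac{d_k\,|T_k|^2}{d_k^2+4\sin^2\pi k\rho},\qquad K_v=\frac{128}{3465}\,\frac{J_*(3\mu_+)^{11/4}}{|\Omega|\,D}.$$

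**Theorem 1.** *Assume (H1), (H2), and let $\rho$ be any irrational number. As $(D,a)\to(0,a_{cr})$ in any manner,*
$$K=(1+o(1))(S+K_v).$$
*Moreover, $K(e)\sim(e\cdot U)^2K$ if $e\cdot U\ne0$, and $K(\ell)\sim\kappa D$ for the transverse vector $\ell=(\rho,-1)$.*

The sum $S$ describes a special flow with the noiseless passage time $T$, in which the streamline label receives a Gaussian increment of variance $2\kappa D$ per cell. The term $K_v$ describes trapping in the vortex.

**Theorem 2.** *Under the same assumptions, the following hold for small $D$ and $|a-a_{cr}|$.*

*(a) Let $a=a_{cr}$, and let $q\le D^{-1/3}<q'$ be consecutive continued fraction denominators of $\rho$. Then*
$$K\asymp\min\{Dq^{1/3}q'^2,\ D^{-1}q^{-11/3}\}+q'^{-2/3}.\tag{4}$$
*Consequently:*

- *$K\asymp D^{2/9}$ if and only if $\rho$ is badly approximable.*
- *$K=D^{2/9+o(1)}$ for almost every $\rho$.*
- *$K\gtrsim D^{1/4}$ for every irrational $\rho$.*
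- *For Liouville $\rho$, the lower and upper limits of $\log K/\log D$ are $-1$ and $1/4$.*

*(b) If $\rho$ is badly approximable, then*
$$K\asymp\frac{D}{(D^{2/9}+\mu_-)^{7/2}}+\frac{\mu_+^{11/4}}{D}.$$

*(c) If $a=a_{cr}$ and $\rho=(\sqrt5-1)/2$, then $K=D^{2/9}(\Phi(D)+o(1))$, where*
$$\Phi(D)=C_*\kappa D^{7/9}\sum_{0\ne\vartheta\in\mathbb Z[\rho]}\frac{|\bar\vartheta/\sqrt5|^{1/3}}{(2\pi\kappa D\bar\vartheta^2/5)^2+\vartheta^2}$$
*and $\bar\vartheta$ is the algebraic conjugate of $\vartheta$. The function $\Phi$ is continuous, positive and non-constant, and $\Phi(\rho^3D)=\Phi(D)$.*

The exponent $2/9$ has a heuristic explanation. An orbit returns within a distance $1/t$ after time $t$, while noise displaces it by $\sqrt{Dt}$. Memory is therefore lost at $t\approx D^{-1/3}$, and the noiseless variance $t^{1/3}$ of [7] suggests $K\approx t^{-2/3}\approx D^{2/9}$. The proofs do not use this argument.

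## 4. Reduction to the special flow

### 4.1 Basic estimates

For $f\in H^{-1}(\mathbb T^2)$ of mean zero, put $N(f)=D^{1/2}\|\nabla\chi\|$, where $-L\chi=f$. This is a norm, and $K=D+N(v_1-1)^2$.

The identity $D\|\nabla\chi\|^2=\langle f,\chi\rangle$ gives $N(\operatorname{div}V)\le D^{-1/2}\|V\|$. Since $Ag=Lg-D\Delta g$, we obtain
$$N(Ag+\operatorname{div}V)\le2D^{1/2}\|\nabla g\|+D^{-1/2}\|V\|.\tag{5}$$
This is a weak form of the minimum principle of [4].

Choose a smooth $\Theta(x)$ that equals 1 near the exit and vanishes outside a thin exit strip in which $v_1>0$. Put $w=A\Theta$. For $h$ on $\mathbb T$ define
$$\nabla_\rho h=h(\cdot-\rho)-h,\qquad Ph=w\,h(\psi),\qquad Eh=h(\psi)+\Theta\,(\nabla_\rho h)(\psi).$$
If $h$ is smooth, then $Eh$ is smooth on $\mathbb T^2$. Direct calculation gives
$$(Ph)_\#=h,\qquad AEh=P\nabla_\rho h,\qquad Ph'=-\partial_y(\Theta'h(\psi)).\tag{6}$$

The level curves have uniformly bounded length, being cubics in the chart (1). The coarea formula therefore gives
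$$\int_{\mathcal C}|\nabla\psi|\,h(\psi)^2\le C\|h\|^2.\tag{7}$$
In particular $\|\nabla Eh\|\le C\|h'\|$.

For $V$ supported away from the edges, $(\operatorname{div}V)_\#=(V\cdot\nabla\psi)_\#'$. By (6) and the dual form of (7),
$$N\big(P(\operatorname{div}V)_\#\big)^2\lesssim D^{-1}\|V\|^2\sup_{\operatorname{supp}V}|\nabla\psi|.\tag{8}$$
Put $Rf=f-Pf_\#$. If $g$ vanishes on both edges, then $(Ag)_\#=0$. For such $g$ and $V$, (5), (6) and (8) give
$$N\big(R(Ag+\operatorname{div}V+Ph)\big)^2\lesssim D\|\nabla g\|^2+D^{-1}\|V\|^2.\tag{9}$$

Our errors will be measured by
$$\mathcal E=Dk_*^{4/3},\qquad k_*=(D^{1/2}+\mu_-^{3/2})^{-1}\to\infty .$$

**Lemma 1.** $\mathcal E=o(S+K_v)$.

*Proof.* If $\mu>D^{1/3}$, then $K_v\gtrsim D^{-1/12}$ while $\mathcal E=D^{1/3}$.

Otherwise $k_*\le|\mu|^{-3/2}$. Fix a small $\sigma>0$ and put $M=\sigma^{1/2}k_*$. For $k\in[M,2M]$ the lower bound in (2) applies, and $d_k\lesssim\sigma$. By equidistribution, for large $k_*$ at least $c\sigma M$ of these $k$ have $|\sin\pi k\rho|\le\sigma$. Hence
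$$S\gtrsim\sigma M\cdot M^{-5/3}DM^2\sigma^{-2}=\sigma^{-1/3}\mathcal E.$$
Since $\sigma$ is arbitrary, the lemma follows. ∎

### 4.2 Passage near the stagnation point

We use two channels. One is the cell, with singular set $\{z_*\}$. The other is the model strip $|\eta|\le\Lambda$ with the flow $A_m$, $|m|\le1$, entry $\eta=-\Lambda$ and exit $\eta=\Lambda$. Its singular set $Z_m$ is empty for $m<0$, the origin for $m=0$, and the closed vortex for $m>0$. All $Z_m$ lie inside the disc of radius 2. We use sources supported in the disc of radius 5, and fix $\Lambda$ large.

**Lemma 2.** *Let $f$ be smooth and supported in a fixed compact set disjoint from the singular set. There is a smooth $g$ whose derivative along the flow is $f$, which vanishes on the entry, and which equals a function $Q$ of the stream function on the exit. The $C^j$ norms of $g$ and $Q$ are bounded by $C_j\|f\|_{C^j}$, locally uniformly in the parameter. In the model strip, $g$ is supported in $|\Psi_m|\le C_0$, with $C_0$ independent of $\Lambda$.*

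*Proof.* By a partition of unity, we may assume that the orbits through the support either all reach the exit or all come from the entry, transversally and in bounded time. This property persists for nearby parameters.

In the first case, let $g$ be the integral of $f$ over the past of the point. In the second, let $g$ be $Q$, evaluated on the stream function, minus the integral over the future. Here $Q(s)$ is the total integral along the orbit entering at level $s$. Each integral is supported in a regular flow tube, which gives the bounds. ∎

In the cell, Lemma 2 gives
$$f=A\big(g-\Theta Q(\psi)\big)+PQ.\tag{10}$$
The function $g-\Theta Q(\psi)$ vanishes on both edges. If $f$ is smooth on $\mathbb T^2$, so is this function, because $A$ is transversal to the edges.

Put $\lambda_0=\max(D,|\mu|^{3/2})$. At a scale $\lambda\ge\lambda_0$ we use the rescaled coordinates $(\xi\lambda^{-1/3},\eta\lambda^{-1/2})$ and the parameter $m=\mu\lambda^{-2/3}\in[-1,1]$. Call $f$ a *bump at scale $\lambda$* if, in these coordinates, it has bounded $C^1$ norm and is supported in a fixed compact set that avoids $Z_m$. This set will be the annulus with radii 2 and 5, except in two cases where $m=\pm1$. The constants in Lemma 2 are then uniform by compactness.

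**Lemma 3.** *A bump at a small scale $\lambda\ge\lambda_0$ satisfies*
$$N(Rf)^2\lesssim\min\{D\lambda^{-4/3},\ D^{1/6}\lambda^{1/3}\}.$$

*Proof.* Apply Lemma 2 to $Jf$ in rescaled coordinates. We obtain $g$ on $|\eta|\le\Lambda\lambda^{1/2}$ with $A_\mu g=Jf$ and exit value $\lambda^{-1/6}Q(\Psi_\mu/\lambda)$. Its support has area $O(\lambda^{5/6})$, and $|\nabla g|\lesssim\lambda^{-2/3}$. This region contributes $O(D\lambda^{-1/2})$ to (9), which is within the claimed bound because $\lambda\ge D$.

Fix a small $\eta_1>0$. For $\Lambda\lambda^{1/2}\le\eta\le\eta_1$ we continue $g$ as a widening wake:
$$g=\lambda^{5/6}\delta^{-1}Q(\Psi_\mu/\delta),\qquad \delta(\eta)=\max\{\lambda,\ D^{1/2}\eta/\Lambda\}.$$
The two definitions agree at $\eta=\Lambda\lambda^{1/2}$. On the support we have $|\Psi_\mu|\le C_0\eta^2/\Lambda^2\le\eta^2/2$ and $|\mu|\le(\eta/\Lambda)^{4/3}$. Hence
$$\xi\asymp\eta^{2/3},\qquad |\nabla\Psi_\mu|\lesssim\eta,\qquad d\xi\,d\eta\asymp\eta^{-4/3}\,d\Psi_\mu\,d\eta .$$
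Since $\partial_\xi\Psi_\mu=-(3\xi^2-\mu)$, differentiation gives the exact identity
$$A_\mu g=\partial_\xi V^1,\qquad V^1=\lambda^{5/6}\delta'\delta^{-2}\,\Psi_\mu Q(\Psi_\mu/\delta).$$
Here $\delta'\le D^{1/2}\le\eta$, and $\delta'=0$ below $\eta_*=\Lambda\lambda D^{-1/2}$. Thus $|\nabla g|\lesssim\lambda^{5/6}\delta^{-2}\eta$ and $|V^1|\lesssim\lambda^{5/6}D^{1/2}\delta^{-1}$. The wake contributes to (9) at most a constant times
$$D\lambda^{5/3}\int_0^{\eta_1}\delta^{-3}\eta^{2/3}\,d\eta+\lambda^{5/3}\int_{\min(\eta_*,\eta_1)}^{\eta_1}\delta^{-1}\eta^{-4/3}\,d\eta .\tag{11}$$
If $\eta_*\ge\eta_1$, then $\lambda\gtrsim D^{1/2}$ and (11) is $O(D\lambda^{-4/3})$. Otherwise $\lambda\lesssim D^{1/2}$ and (11) is $O(D^{1/6}\lambda^{1/3})$.

Beyond $\eta_1$, continue $g$ as a fixed function $\tilde Q(\psi)$ along the regular tube around the outgoing streamline, up to the exit. This contributes $O(D\lambda^{5/3}\delta(\eta_1)^{-3})$, which is bounded by the first term of (11). Altogether,
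$$f=A((1-\Theta)g)-\operatorname{div}(J^{-1}V^1\partial_\xi)+P\tilde Q,$$
and (9) applies. ∎

Summing the two geometric series shows that bumps at the scales $2^j\lambda_0$, $j\ge0$, contribute $O(\mathcal E^{1/2})$ in total to $N(R\,\cdot)$.

We next treat the vortex. Let $\psi_s$ be the value of $\psi$ at the saddle. Put $G=(\psi_s-\psi)/\Omega$ on $\mathcal V$, and $G=0$ elsewhere or if $\mu\le0$. Then $G$ is Lipschitz and $AG=0$. Integration by parts gives
$$\|\nabla G\|^2=\int G\,\Delta\psi/\Omega\sim\int G.$$
With $\mu=3c^2$, we have $|\Omega|G=(c-\xi)^2(\xi+2c)-\eta^2$ on $\mathcal V$, and
$$\int_{\mathcal V}|\Omega|G\,d\xi\,d\eta=\frac43\int_{-2c}^c(c-\xi)^3(\xi+2c)^{3/2}d\xi=\frac{128}{3465}(3\mu)^{11/4}.$$
Therefore
$$D^{-1}\|\nabla G\|^2=(1+o(1))K_v.\tag{12}$$

**Lemma 4.** *For every $\varepsilon>0$,*
$$N(1+\Delta G-PT)^2\le C_\varepsilon\mathcal E+(C\varepsilon+o(1))K_v.$$

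*Proof.* The function equals $R(1+\Delta G)+P(\Delta G)_\#$. By (8) and (12), the second term has $N^2=o(K_v)$.

Let $\theta$ be a cutoff equal to 1 on the disc of radius 2 and supported in the disc of radius 3. Let $\theta_\lambda$ be its version at scale $\lambda$. Choose $\lambda_1=2^{j_1}\lambda_0$ comparable to a small fixed constant, and write
$$1=(1-\theta_{\lambda_1})+\sum_{0\le j<j_1}(\theta_{2^{j+1}\lambda_0}-\theta_{2^j\lambda_0})+\theta_{\lambda_0}.$$
By (9) and (10), the first term contributes $O(D^{1/2})$ to $N(R\,\cdot)$. The sum consists of bumps and contributes $O(\mathcal E^{1/2})$. It remains to treat $\theta_{\lambda_0}+\Delta G$, and we now work at scale $\lambda_0$.

Suppose that $f$ is supported in the disc of radius 3 and has rescaled $C^1$ norm at most $B$. Let $I=\int_0^\eta Jf\,d\eta$. Let $\theta^*$ be a cutoff equal to 1 on that disc and supported in the disc of radius 5. Then
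$$Jf=\partial_\eta(\theta^*I)-I\partial_\eta\theta^*.$$
Here $\|\theta^*I\|^2\lesssim B^2\lambda_0^{11/6}$, and the last term is $B$ times a bump. Hence
$$N(Rf)^2\lesssim B^2(\lambda_0^{11/6}/D+\mathcal E).\tag{13}$$

There are three cases.

*Case $\lambda_0=D$.* By (13), (9) and (12), both $\theta_{\lambda_0}$ and $\Delta G$ have $N(R\,\cdot)^2\lesssim D^{5/6}+\mathcal E$. Here $\mathcal E\asymp D^{1/3}$.

*Case $\lambda_0>D$, $\mu<0$.* Now $m=-1$, so $Z_m$ is empty and $\theta_{\lambda_0}$ is itself a bump. Also $G=0$.

*Case $\lambda_0>D$, $\mu>0$.* Now $m=1$ and $K_v\asymp\lambda_0^{11/6}/D$. Take a cutoff $\tilde\theta$ equal to 1 near $\overline{\mathcal V}$, whose support outside $\mathcal V$ has rescaled area at most $\varepsilon$. Then
$$\theta_{\lambda_0}+\Delta G=\operatorname{div}\frac{(\tilde\theta-1_{\mathcal V})\nabla\psi}{\Omega}+\tilde\theta\Big(1-\frac{\Delta\psi}\Omega\Big)+\Big[\theta_{\lambda_0}-\tilde\theta-\frac{\nabla\tilde\theta\cdot\nabla\psi}\Omega\Big].$$
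Since $|\nabla\psi|\lesssim\lambda_0^{1/2}$ here, the first term has $N(R\,\cdot)^2\lesssim\varepsilon K_v$. The second satisfies (13) with $B=C_\varepsilon\lambda_0^{1/3}$. The bracket vanishes near $\overline{\mathcal V}$ and is a bump, with constants depending on $\varepsilon$. ∎

### 4.3 Averaging of the noise along streamlines

Let $f$ be smooth on $\mathbb T^2$, smooth in $a$, and zero near $z_*$. In (10) we have $\int Q=\int f$. At $a_{cr}$, approximate $Q-\int Q$ uniformly by a trigonometric polynomial of mean zero. Since $\rho$ is irrational, this polynomial has the form $\nabla_\rho h$. By (6) and continuity in $a$, for $a$ close to $a_{cr}$,
$$f=Ab+P\big(\textstyle\int f+r\big),\qquad\|r\|_\infty\le\varepsilon,\tag{14}$$
with $b$ and $r$ bounded in every $C^j$ by constants depending on $\varepsilon$.

Call a real trigonometric polynomial *$\gamma$-resonant* if all its frequencies satisfy
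$$\gamma^{-1}\le|k|\le\gamma D^{-1/2},\qquad|\omega_k|\le\gamma,\qquad\text{where }\omega_k=e^{-2\pi ik\rho}-1.$$

**Lemma 5.** *Let $\varepsilon,\gamma\in(0,1)$, and let $a$ be sufficiently close to $a_{cr}$, depending on $\varepsilon$. Every $\gamma$-resonant $h$ satisfies*
$$\big|\,\|\nabla Eh\|^2-\kappa\|h'\|^2\big|\le(C\varepsilon+C_\varepsilon\gamma)\|h'\|^2,$$
$$N(D\Delta Eh-\kappa DPh'')\le(C\varepsilon^{1/2}+C_\varepsilon\gamma)D^{1/2}\|h'\|.$$

*Proof.* Choose a cutoff $0\le\zeta\le1$ that vanishes near $z_*$ and satisfies $(1-\zeta)|\nabla\psi|\le\varepsilon$. By (14), after adjusting $r$ by a constant,
$$\zeta|\nabla\psi|^2=Ab+\kappa w+Pr,\qquad |r|\le C\varepsilon.$$
The field $X=(\zeta-Pr/|\nabla\psi|^2)\nabla\psi$ is smooth and vanishes near $z_*$. It satisfies
$$X\cdot\nabla\psi=\kappa w+Ab,\qquad|X-\nabla\psi|\le C\min(\varepsilon,|\nabla\psi|).\tag{15}$$

Put $H=h'$. Resonance gives
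$$\|h\|,\ \|\nabla_\rho h\|,\ \|\nabla_\rho H\|\le\gamma\|H\|,\qquad D\|H''\|\le4\pi^2\gamma^2\|H\|.$$
Also $\nabla Eh=(EH)\nabla\psi+(\nabla_\rho h)(\psi)\nabla\Theta$, and the last term has norm $O(\gamma\|H\|)$.

By (7) and (15),
$$\int|\nabla\psi|^2(EH)^2=\int(\kappa w+Ab)(EH)^2+O(\varepsilon)\|H\|^2.$$
By (6), $\int w(EH)^2=(1+O(\gamma))\|H\|^2$, and
$$\int(Ab)(EH)^2=-2\int b\,(EH)\,P\nabla_\rho H=O(C_\varepsilon\gamma)\|H\|^2.$$
This proves the first estimate.

For the second estimate, (15) and the product rule give
$$\operatorname{div}(X\,EH)=\kappa PH'+A(b\,EH')+r_1,$$
$$r_1=(\kappa\Theta-b)w\,(\nabla_\rho H)'(\psi)+(X\cdot\nabla\Theta)(\nabla_\rho h)'(\psi)+(\operatorname{div}X)\,Eh'.$$
Each term of $r_1$ has the form $u\,g'(\psi)$ or $u\,Eg'$. Here $\|g\|\le\gamma\|H\|$, and $u$ is smooth and vanishes near $z_*$; in the first form, $u$ is supported inside the exit strip. With $Y=u\nabla\psi/|\nabla\psi|^2$,
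$$u\,g'(\psi)=Y\cdot\nabla g(\psi),\qquad u\,Eg'=Y\cdot\nabla Eg-(Y\cdot\nabla\Theta)(\nabla_\rho g)(\psi).$$
Integration by parts and (7) give $\|r_1\|_{H^{-1}}\le C_\varepsilon\gamma\|H\|$. Since $r_1$ has mean zero, $r_1=\operatorname{div}V_1$ with $\|V_1\|\le C_\varepsilon\gamma\|H\|$. Thus
$$\Delta Eh-\kappa Ph''=\operatorname{div}(\nabla Eh-X\,EH+V_1)+A(b\,EH').$$
By (7) and (15), $\|\nabla Eh-X\,EH\|\le C(\varepsilon^{1/2}+\gamma)\|H\|$. Using $\|H'\|_\infty\le\|H''\|$, we also have $\|\nabla(b\,EH')\|\le C_\varepsilon\|H''\|$. Now apply (5). ∎

### 4.4 Proof of Theorem 1

The function $x-\Theta$ is smooth and periodic, and
$$v_1-1=A(x-\Theta)+PF+\Delta G-(1+\Delta G-PT),\qquad F=1-T.$$
The first term has $N=O(D^{1/2})$, and Lemma 4 controls the last. We split the Fourier series of $F$ into three parts.

*High frequencies, $|k|>\gamma D^{-1/2}$.* By (5), the last identity in (6), and (2), their contribution to $N(PF)^2$ is at most
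$$CD^{-1}\sum_{|k|>\gamma D^{-1/2}}|T_k|^2k^{-2}\le C_\gamma\mathcal E.$$

*The other non-resonant frequencies.* These have $|\omega_k|\ge c_\gamma>0$, since $\rho$ is irrational. Their sum is $\nabla_\rho\tilde h$, where $\tilde h_k=F_k/\omega_k$, and $P\nabla_\rho\tilde h=AE\tilde h$. They contribute at most
$$C_\gamma D\sum_{|k|\le D^{-1/2}}k^2|T_k|^2\le C_\gamma\mathcal E.$$

The same bounds hold for the corresponding parts of $S$, because $|\omega_k|^2=4\sin^2\pi k\rho$ and $d/(d^2+|\omega|^2)\le\min(1/d,\,d/|\omega|^2)$.

*Resonant frequencies.* Call their sum $F^{res}$, and put $h_k=F_k/(d_k-\omega_k)$ for these $k$. Then $F^{res}=-\kappa Dh''-\nabla_\rho h$, so
$$PF^{res}=-LEh+(D\Delta Eh-\kappa DPh'').$$
We have $|d_k-\omega_k|^2=d_k^2+(1+d_k)|\omega_k|^2$ and $d_k=O(\gamma^2)$. Hence
$$\kappa D\|h'\|^2=(1+O(\gamma^2))S+O(C_\gamma\mathcal E).$$

Since $AG=0$, we have $\Delta G=-L(-G/D)$. Lemmas 4 and 5 now give
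$$v_1-1=-L(Eh-G/D)+r_2,$$
$$N(r_2)\le C_{\varepsilon,\gamma}\mathcal E^{1/2}+(C\varepsilon^{1/2}+C_\varepsilon\gamma+o(1))(S+K_v)^{1/2}.$$
The main term has
$$N^2=D\|\nabla Eh\|^2+D^{-1}\|\nabla G\|^2-2\langle\nabla Eh,\nabla G\rangle.$$
Lemma 5 and (12) evaluate the first two summands. By (7),
$$|\langle\nabla Eh,\nabla G\rangle|\lesssim\sup_{\mathcal V}|\nabla\psi|^{1/2}\,\|h'\|\,\|\nabla G\|=o(S+K_v).$$
Let $(D,a)\to(0,a_{cr})$, using Lemma 1 and $D=o(\mathcal E)$. Then let $\gamma\to0$, and finally $\varepsilon\to0$. This proves $K\sim S+K_v$.

For the transverse direction,
$$\ell\cdot(v-U)=-A\phi_a=-L\phi_a+D\Delta\psi.$$
Write $\Delta\psi=\operatorname{div}((1-\zeta)\nabla\psi)+\operatorname{div}(\zeta\nabla\psi)$, and apply (14) to the second term, which has mean zero. By (5) and (6),
$$N(\Delta\psi)\le C\varepsilon D^{-1/2}+C_\varepsilon D^{1/2}.$$
Hence $N(D\Delta\psi)=o(D^{1/2})$, and (3) gives $K(\ell)\sim D(|\ell|^2+\|\nabla\phi_a\|^2)\sim\kappa D$.

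Finally, every $e$ equals $(e\cdot U)(1,0)$ plus a multiple of $\ell$. Since $K(e)^{1/2}$ is a norm and $D=o(K)$, the remaining assertion follows. ∎

## 5. Scaling laws

We now prove Theorem 2. Let $|x|_{\mathbb T}$ be the distance from $x$ to $\mathbb Z$. If points $x_j\in\mathbb T$ are $c/n$-separated, comparison with $\sum_j d/(d^2+j^2/n^2)$ gives
$$\sum_j\frac d{d^2+|x_j|_{\mathbb T}^2}\lesssim\frac1d+n.\tag{16}$$
If also $|x_j|_{\mathbb T}\ge c/n$ for all $j$, the bound improves to $\min(dn^2,n)$.

### 5.1 Arbitrary irrational direction

At $a_{cr}$, by (2), the $k$-th term of $S$ is comparable for large $k$ to
$$t_k=\frac{Dk^{1/3}}{D^2k^4+|k\rho|_{\mathbb T}^2},$$
and is $O(t_k)$ for all $k\ge1$. Let $p/q$ be the convergent with denominator $q$. We use the standard facts [10]
$$\frac1{2q'}<|q\rho-p|<\frac1{q'},\qquad|j\rho|_{\mathbb T}\ge|q\rho-p|\ \text{ for }0<j<q'.$$
They show that $t_q$ is comparable to the minimum in (4).

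*Upper bound.* Consider a dyadic block $k\asymp M$ with $k\ge q'/2$. Split it into $O(M/q')$ runs of at most $q'$ consecutive integers. Since $d_k\gtrsim1/q'$, (16) bounds the block by $CM^{-2/3}$. These blocks sum to $O(q'^{-2/3})$.

For $k<q'/2$, the multiples of $q$ satisfy $t_{jq}\le j^{-5/3}t_q$. The other $k$ satisfy $|k\rho|_{\mathbb T}\ge\frac12|kp/q|_{\mathbb T}$. Apply the improved form of (16) to runs of length $q$. A block with $M\le q$ contributes $O(Dq^2M^{1/3})$, and one with $M>q$ contributes $O(\min\{DqM^{4/3},M^{-2/3}\})$. Since $Dq^3\le1$, the total is
$$O(\min\{Dq\,q'^{4/3},\ q^{-2/3}\})=O(t_q).$$

*Lower bound.* We have $S\gtrsim t_q$. If $Dq'^2>1$, then $t_q\gtrsim D^{2/9}\ge q'^{-2/3}$.

Otherwise consider $q'<k\le2q'$. The points $k\rho$ lie within $2/q'$ of the multiples of $1/q'$, one for each multiple. At least $Dq'^3$ of them satisfy $|k\rho|_{\mathbb T}\le3Dq'^2$, and each of these has $t_k\gtrsim q'^{-11/3}/D$. So $S\gtrsim q'^{-2/3}$, which proves (4).

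*Consequences.* If $q'/q$ is bounded, (4) is of order $D^{2/9}$. Conversely, at $D=1/(q^2q')$ it is of order $D^{2/9}(q'/q)^{11/9}$. For almost every $\rho$ we have $q'=q^{1+o(1)}$ [10], which gives $D^{2/9+o(1)}$.

The universal lower bound follows from $\max\{Dq'^2,q'^{-2/3}\}\ge D^{1/4}$ and $D^{-1}q^{-11/3}\ge D^{2/9}$. Always $K\lesssim1/D$, by (5). For Liouville $\rho$, take pairs with $\log q'/\log q\to\infty$. The choices $D=1/(q^2q')$ and $D=q'^{-8/3}$ give the exponents $-1$ and $1/4$.

### 5.2 Crossover through the bifurcation

Let $\rho$ be badly approximable. For $k\in[M,2M)$ the points $k\rho$ are $c/M$-separated from each other and from 0. By (2) and the improved form of (16), this block contributes to $S$ at most
$$C\min\{DM^{7/3},M^{-2/3}\}(1+\mu_-^{3/2}M)^{-6}.\tag{17}$$
Thus $S\lesssim DM_0^{7/3}$, where $M_0=(D^{1/3}+\mu_-^{3/2})^{-1}$.

If $\mu\le D^{2/9}$, take a denominator $q$ comparable to a small multiple of $M_0$. By (2), its term alone is $\gtrsim DM_0^{7/3}$. If $\mu>D^{2/9}$, then $K_v\gg DM_0^{7/3}$. This proves (b).

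### 5.3 The golden mean

Write $D=\rho^{3j}D_0$ with $\rho^3<D_0\le1$. Let $l$ be the integer nearest to $k\rho$. Since $\rho$ is a unit of $\mathbb Z[\rho]$, we can write $k\rho-l=\rho^j\vartheta$ with $\vartheta\in\mathbb Z[\rho]$. Conjugation gives
$$\sqrt5\,k=\rho^j\vartheta-(-\rho)^{-j}\bar\vartheta.$$
Fix $\vartheta$ and let $j\to\infty$. The corresponding term of $D^{-2/9}S$ converges to the $\vartheta$-term of $\Phi(D_0)$, uniformly in $D_0$.

By (17), the terms with $\rho^j|k|\notin[\sigma,1/\sigma]$ contribute $O(\sigma^{2/3})$. Among the others, those with $|\vartheta|>B$ contribute $O_\sigma(1/B)$, by separation of the points $k\rho$. Only finitely many $\vartheta$ remain. Thus the series converges uniformly in $D_0$, and $D^{-2/9}S-\Phi(D_0)\to0$. The substitution $\vartheta\mapsto\rho\vartheta$ gives $\Phi(\rho^3D)=\Phi(D)$.

To see that $\Phi$ is not constant, take its Fourier coefficient in $\log D$ at the frequency $y=2\pi/(3|\log\rho|)$. Unfold the sum over the units $\pm\rho^j$, and substitute $D=5|\vartheta|t/(2\pi\kappa\bar\vartheta^2)$. The coefficient is a nonzero constant times
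$$\int_0^\infty\frac{t^{-2/9-iy}}{1+t^2}\,dt\ \sum_{(\vartheta)}|\vartheta\bar\vartheta|^{-11/9}\,|\bar\vartheta^2/\vartheta|^{iy}.$$
The integral equals $\pi/[2\sin(\frac\pi2(\frac79-iy))]\ne0$. The sum runs over the nonzero ideals of the principal ideal domain $\mathbb Z[\rho]$, and its terms are completely multiplicative. It is therefore an absolutely convergent Euler product, and does not vanish. This proves (c). ∎

## 6. Conclusion

Near the birth of a vortex, the long-time dispersion of a noisy particle is determined to leading order by the noiseless passage time, the rotation number, the constant $\kappa$ and the local shape of the vortex. No simulation of a cell is needed.

For a badly approximable drift direction, the longitudinal diffusivity passes from $D(a_{cr}-a)^{-7/2}$ below the threshold, through $D^{2/9}$, to $(a-a_{cr})^{11/4}/D$ above it. Just above the threshold it is therefore non-monotone in the noise. Its smallest order for small $D$ is $(a-a_{cr})^{1/2}$, attained at $D\asymp(a-a_{cr})^{9/4}$. The transverse diffusivity stays proportional to $D$ throughout.

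These results concern Gaussian noise. The Cauchy noise also considered in [8] is not treated here.
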